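# One cutoff suffices: a short proof of Post's theorems on periodic manifolds with spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post proved that if copies of a closed manifold $X$ are glued periodically by thin necks, then each spectral band of the Laplacian shrinks to an eigenvalue of $X$, so that arbitrarily many gaps open. We prove this from a one-variable Cauchy–Schwarz estimate and one explicit cutoff function. The same proof covers necks of positive length, all dimensions $d\ge2$ and all finitely generated groups. It uses no theorem on domains with small holes, no extension operator, no elliptic regularity and no limits of eigenfunctions. We also give a short proof of Post's theorem on conformal deformations.

## 1. Statement and previous work

### The construction

We recall the construction of [P, §3]. Let $X$ be a closed Riemannian manifold of dimension $d\ge2$, and let $\Gamma$ be an infinite group with generators $e_1,\dots,e_m$. Fix distinct points $x_1,\dots,x_{2m}\in X$ and lengths $L_1,\dots,L_m\ge0$.

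In polar coordinates $(s,\sigma)$ at $x_j$, the metric is $ds^2+g_s$. Replace it by
$$
ds^2+\beta_\varepsilon(s)\,g_s+(1-\beta_\varepsilon(s))\,r_\varepsilon(s)^2\,d\sigma^2,\qquad s\ge0, \tag{1}
$$
where $d\sigma^2$ is the round metric on $S^{d-1}$ and $\beta_\varepsilon,r_\varepsilon$ are any smooth functions such that

- $0\le\beta_\varepsilon\le1$, with $\beta_\varepsilon=0$ for $s\le\varepsilon$ and $\beta_\varepsilon=1$ for $s\ge2\varepsilon$;
- $r_\varepsilon$ is monotone, with $r_\varepsilon=\varepsilon$ for $s\le\varepsilon/2$ and $r_\varepsilon(s)=s$ for $s\ge2\varepsilon$.

Each $x_j$ becomes a boundary sphere $\{s=0\}$ of radius $\varepsilon$. Take one copy of this manifold for each $\gamma\in\Gamma$. Join sphere $2i-1$ of copy $\gamma$ to sphere $2i$ of copy $\gamma e_i$ by a round cylinder of radius $\varepsilon$ and length $L_i$, gluing directly if $L_i=0$. Call the result $Y_\varepsilon$. The group $\Gamma$ acts on it with compact quotient.

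For a unitary character $\theta$ of $\Gamma$, a function is *$\theta$-periodic* if $u(\gamma x)=\overline{\theta(\gamma)}u(x)$. Let $\lambda_1^\theta(\varepsilon)\le\lambda_2^\theta(\varepsilon)\le\cdots$ be the eigenvalues of the Laplacian on such functions. For abelian $\Gamma$, the $k$-th *band* is the set of all $\lambda_k^\theta(\varepsilon)$ as $\theta$ varies. A *gap* is a component of $\mathbb R\setminus\operatorname{spec}\Delta$ with essential spectrum on both sides.

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of
$$
A=\Delta_X\oplus\bigoplus_{i:\,L_i>0}\Delta^{\mathrm{Dirichlet}}_{[0,L_i]} .
$$

**Theorem 1.** *There is a constant $C$, depending only on $X$, the $x_j$ and the $L_i$, such that for all small $\varepsilon$, all $k$ and all $\theta$,*
$$
\left|\frac1{1+\lambda_k^\theta(\varepsilon)}-\frac1{1+\mu_k}\right|\le\frac{C}{\sqrt{\log\log(1/\varepsilon)}} .
$$
*In particular, $\lambda_k^\theta(\varepsilon)\to\mu_k$ uniformly in $\theta$. For every $N$, the Laplacian on $L^2(Y_\varepsilon)$ has at least $N$ gaps once $\varepsilon$ is small enough.*

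For abelian $\Gamma$ and all $L_i=0$, this contains the main theorem of [P] (Theorems 1.1 and 3.1). For general $L_i$ it contains Theorems 1.2 and 3.6 of [P]. The conformal construction (Theorem 1.3 of [P]) is treated in §4.

### Previous proofs

- **Post [P]** combines a min-max lemma for varying Hilbert spaces, a non-concentration estimate and two quoted theorems. These say that the Dirichlet and the Neumann eigenvalues of $X$ with small balls removed converge to those of $X$ (Chavel–Feldman [CF], Anné [A]). For $L_i>0$ he also needs an estimate on harmonic extensions, for which he refers to [A] and his thesis.
- **Lledó and Post [LP]** extend the existence of gaps to residually finite groups. They take the eigenvalue convergence from [P].
- **Schoen and Tran [ST]** produce gaps on arbitrary noncompact coverings. They build approximate eigenspaces, estimate the orthogonal complement and the necks, and then produce essential spectrum by a separate argument.
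- **Anné and Post [AP1, AP2]** prove norm resolvent convergence, with rates, in the more general setting of many small holes or short handles. They use quasi-unitary equivalence, extension operators and $H^2$ estimates.

### What is new

The contribution is the proof. We show that a single cutoff $\chi$, vanishing where the metric was changed, makes both $(1-\chi)u$ and $u\nabla\chi$ small in $L^2$ for *every* $u$ in the unit ball of $H^1$. One computation shows this on both the glued and the unglued manifold.

The two resolvents are then close in norm. This gives the upper and lower eigenvalue bounds, the gaps, and the essential spectrum between the gaps all at once. The complete proof is §§2–3, and it uses no result from the papers above. We have not tried to optimise the rate.

The ingredients have precedents. Lemma 3 is the Cauchy–Schwarz argument of [A] and [P, Lemma 3.3]. In effect, we show that this one step of Post's proof makes his other steps unnecessary. Identity (2) is the standard way to compare resolvents through forms (cf. [AP1, §2], [KP]), and working in a common Hilbert space follows Weidmann [W]. An estimate of $u\nabla\chi$ for a logarithmic cutoff is one of the steps in [ST, §2.2]. Doubly logarithmic cutoffs are classical and are often named after Ahlfors.

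## 2. Comparing two Laplacians

**Convention.** Each argument below has two readings, with the same constants.

- In the *global* reading, functions are square integrable on the whole manifold.
- In the *periodic* reading, functions are $\theta$-periodic, and integrals and compactness of supports are understood modulo $\Gamma$.

We write $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$, with inner product $\langle\cdot,\cdot\rangle_1$.

We use the following textbook fact, which follows from the Neumann series and the min-max principle.

> **(S)** If $R,R_0$ are bounded self-adjoint operators with $\|R-R_0\|\le\eta$, then their spectra are within Hausdorff distance $\eta$, and so are their essential spectra. If both are compact and nonnegative, their $k$-th largest eigenvalues differ by at most $\eta$.

Let $Y,Y'$ be Riemannian manifolds with a common region $U$, carrying Laplacians with form domains $V\subset H^1(Y)$ and $V'\subset H^1(Y')$. Extending by zero, regard $L^2(Y)$ and $L^2(Y')$ as subspaces of
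$$
\mathcal H=L^2(U)\oplus L^2(Y\setminus U)\oplus L^2(Y'\setminus U).
$$
Let $R$ and $R'$ be the two resolvents $(\Delta+1)^{-1}$, extended by zero to $\mathcal H$.

Take unit vectors $f,h\in\mathcal H$ and put $u=Rf$, $v=R'h$. By definition,
$$
\langle u,\tilde v\rangle_1=\langle f,\tilde v\rangle\quad(\tilde v\in V),\qquad
\langle\tilde u,v\rangle_1=\langle\tilde u,h\rangle\quad(\tilde u\in V').
$$
In particular $\|u\|_1,\|v\|_1\le1$. Since $\langle(R-R')f,h\rangle=\langle u,h\rangle-\langle f,v\rangle$, we obtain for all $\tilde u\in V'$ and $\tilde v\in V$
$$
\langle(R-R')f,h\rangle=\langle u-\tilde u,h\rangle-\langle f,v-\tilde v\rangle+\langle\tilde u,v\rangle_1-\langle u,\tilde v\rangle_1 . \tag{2}
$$

**Lemma 2.** *Let $\chi$ be a real Lipschitz function supported in $U$, such that multiplication by $\chi$ maps $V$ to $V'$ and $V'$ to $V$. Suppose that*
$$
\|(1-\chi)w\|+\|w\nabla\chi\|\le\delta\|w\|_1\qquad\text{for all }w\in V\text{ and all }w\in V'. \tag{3}
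$$
*Then $\|R-R'\|\le2\delta$.*

*Proof.* Take $\tilde u=\chi u$ and $\tilde v=\chi v$. By the product rule, the right side of (2) equals
$$
\langle(1-\chi)u,h\rangle+\langle u\nabla\chi,\nabla v\rangle-\langle f,(1-\chi)v\rangle-\langle\nabla u,v\nabla\chi\rangle .
$$
By (3), the first two terms together have modulus at most $\delta$, and so do the last two. ∎

## 3. Proof of Theorem 1

Let $Y=Y_\varepsilon$. Let $Y'$ be the disjoint union of the unmodified copies of $X$ and of the open connecting cylinders. Let $V$ and $V'$ be the $H^1$-closures of the smooth compactly supported functions. Thus the cylinders in $Y'$ carry Dirichlet conditions.

Fix $a>0$ such that $2a$ is less than $e^{-2}$ and the injectivity radius, the balls $B(x_j,2a)$ are disjoint, and $4a<L_i$ whenever $L_i>0$. Assume $2\varepsilon<a$. Constants $C$, and those implicit in $\asymp$, depend only on $X$ and $a$.

Each copy of each $x_j$ has a *collar* in $Y$ and a collar in $Y'$. The collar consists of the region $0\le s\le2a$ together with, if a cylinder is attached there, the adjacent piece of that cylinder, parametrised by $-2a\le s<0$. Distinct collars have disjoint interiors. Removing the sets $\{|s|<2\varepsilon\}$ from $Y$ or from $Y'$ leaves the same Riemannian manifold $U$.

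Put $\omega(t)=t\log(1/t)$.

**Lemma 3.** *Let $w$ be a smooth compactly supported function on $Y$ or on $Y'$, and let $K$ be a collar. Let $S_s\subset K$ be the sphere with coordinate $s$, where $0<|s|\le a$. Then*
$$
\int_{S_s}|w|^2\le C\,\omega(\tau)\,\|w\|_{H^1(K)}^2,\qquad\text{where }\tau=\max(|s|,\varepsilon).
$$

*Proof.* A compactly supported function on an open cylinder of $Y'$ is also a function on $Y$. So it suffices to treat the collars of $Y$ and the balls in $X$.

Since $g_s\asymp s^2d\sigma^2$, formula (1) shows that the volume element is $\asymp p(s)^{d-1}\,ds\,d\sigma$, with $p(s)=\max(s,\varepsilon)$ in the first case and $p(s)=s$ in the second.

After multiplying $w$ by the fixed function $\min(1,2-s/a)$, we may assume that it vanishes on $S_{2a}$. The Cauchy–Schwarz inequality then gives
$$
p(s)^{d-1}|w(s,\sigma)|^2\le\int_s^{2a}\Big(\frac{p(s)}{p(t)}\Big)^{d-1}dt\;\cdot\int_s^{2a}|\partial_tw(t,\sigma)|^2\,p(t)^{d-1}\,dt .
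$$
The ratio $p(s)/p(t)$ is at most $1$, and at most $\tau/t$ when $t\ge\tau$. Since $d\ge2$, the first integral is therefore at most
$$
2\tau+\tau\log(2a/\tau)\le\omega(\tau).
$$
Now integrate over $\sigma$. ∎

**The cutoff.** The key point is that $1/\omega$ is not integrable at $0$. Set
$$
\ell(t)=\int_t^a\frac{dx}{\omega(x)}=\log\log\frac1t-\log\log\frac1a,\qquad\Lambda=\ell(2\varepsilon),
$$
so that $\Lambda\to\infty$ as $\varepsilon\to0$. Define
$$
\chi=\max\Big(0,\;1-\frac{\ell(|s|)}{\Lambda}\Big)\quad\text{on the part }|s|\le a\text{ of each collar},\qquad\chi=1\quad\text{elsewhere}.
$$
This function is Lipschitz and $\Gamma$-invariant, and it vanishes for $|s|\le2\varepsilon$. Hence multiplication by $\chi$ maps $V$ to $V'$ and $V'$ to $V$.

We have $|\nabla\chi|=1/(\Lambda\,\omega(|s|))$ for $2\varepsilon<|s|<a$, and $\nabla\chi=0$ almost everywhere else. Also $0\le1-\chi\le\ell(|s|)/\Lambda$ for $|s|\le a$, and $\omega\le1$. Integrating Lemma 3 in $s$ and summing over the collars gives
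$$
\|w\nabla\chi\|^2\le\frac{C}{\Lambda^2}\int_{2\varepsilon}^a\frac{dt}{\omega(t)}\;\|w\|_1^2=\frac{C}{\Lambda}\,\|w\|_1^2,
$$
$$
\|(1-\chi)w\|^2\le\frac{C}{\Lambda^2}\int_0^a\ell(t)^2\,dt\;\|w\|_1^2\le\frac{C'}{\Lambda^2}\,\|w\|_1^2 .
$$
By density, these bounds hold on $V$ and on $V'$. For small $\varepsilon$, Lemma 2 yields
$$
\|R-R'\|\le C\Lambda^{-1/2}.
$$

**Conclusion.** On a cylinder of $Y'$, the Laplacian acts as $\Delta^{\mathrm{Dirichlet}}_{[0,L_i]}$ on the functions independent of $\sigma$. On their orthogonal complement it is at least $(d-1)\varepsilon^{-2}$. Let $R_0$ be the operator obtained by replacing $R'$ with zero on these complements. Then $\|R'-R_0\|\le\varepsilon^2$, so
$$
\|R-R_0\|\le C\big(\log\log(1/\varepsilon)\big)^{-1/2}. \tag{4}
$$

In the periodic reading, a function on $Y'$ is freely determined by its values on one copy of $X$ and one copy of each cylinder. Hence $R_0$ is unitarily equivalent to $(A+1)^{-1}\oplus0$ for every $\theta$. The eigenvalue estimate follows from (4) and (S).

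In the global reading, the nonzero part of $R_0$ is an infinite direct sum of copies of $(A+1)^{-1}$. Its spectrum and its essential spectrum both equal $\{0\}\cup\{(1+\mu_k)^{-1}:k\ge1\}$. Let $\nu_0<\dots<\nu_N$ be the first $N+1$ distinct eigenvalues of $A$, and fix $c_j\in(\nu_{j-1},\nu_j)$ for $1\le j\le N$.

By (4) and (S), for small $\varepsilon$ no $c_j$ lies in the spectrum of $\Delta_{Y_\varepsilon}$, while the distance from each $\nu_j$ to its essential spectrum tends to $0$. So $c_1,\dots,c_N$ lie in $N$ distinct gaps. ∎

**Remark (why two logarithms).** In dimension $2$, the usual logarithmic cutoff between the radii $\varepsilon$ and $\sqrt\varepsilon$ does not satisfy (3) with $\delta\to0$. Indeed, put $T=\log(1/\varepsilon)$. The functions $w=T^{-1/2}\min(T,\log(1/|x|))$ are bounded in $H^1$ of the unit disc, but $\|w\nabla\chi\|^2\ge(T/4)(4\pi/T)=\pi$.

## 4. The conformal construction

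Let an infinite group $\Gamma$ act freely, properly discontinuously and isometrically on a Riemannian manifold $(\mathcal M,g)$ of dimension $d\ge3$, with closed connected quotient $Q$. Let $X\subset\mathcal M$ now be a compact smooth domain disjoint from its translates. We also regard $X$ as a subset of $Q$. Let $\rho_\varepsilon$ be smooth functions on $Q$ with
$$
\varepsilon\le\rho_\varepsilon\le1,\qquad\rho_\varepsilon=1\text{ on }X,\qquad\rho_\varepsilon=\varepsilon\text{ where }\operatorname{dist}(\cdot,X)\ge\varepsilon^d .
$$

**Theorem 4.** *The $k$-th $\theta$-periodic eigenvalue of $(\mathcal M,\rho_\varepsilon^2g)$ tends to the $k$-th Neumann eigenvalue of $X$, uniformly in $\theta$. For every $N$, the Laplacian of $(\mathcal M,\rho_\varepsilon^2g)$ has at least $N$ gaps once $\varepsilon$ is small enough.*

This contains Theorems 1.3 and 4.2 of [P], without the assumption made there that normal coordinates cover the complement of $X$ in a period cell. The bound $\rho_\varepsilon\ge\varepsilon$ is not listed among the hypotheses in [P], but it is assumed in the proof of Lemma 4.3 there.

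*Proof.* Apply §2 with $Y=(\mathcal M,\rho_\varepsilon^2g)$, $Y'=U=\Gamma X$, $V=H^1(Y)$ and $V'=H^1(Y')$. As at the end of §3, it suffices to show that $\|R-R'\|\to0$ in both readings, uniformly in $\theta$.

Fix a neighbourhood $W$ of $X$ disjoint from its translates, and a bounded linear extension operator $E:H^1(X)\to H_0^1(W,g)$. Apply $E$ on every translate of $X$. Put $Z=Y\setminus Y'$. Taking $\tilde u=u|_{Y'}$ and $\tilde v=Ev$ in (2) leaves only integrals over $Z$, and gives
$$
|\langle(R-R')f,h\rangle|\le\|u\|_{L^2(Z)}+2\|Ev\|_{H^1(Z)} . \tag{5}
$$
These norms refer to $\rho_\varepsilon^2g$. The integrals and gradients below refer to the fixed metric $g$.

*The first term.* Let $w$ be a Lipschitz function on $Q$. Use the trace inequality on the hypersurfaces parallel to $\partial X$ at distance at most $\varepsilon^d$, then the Poincaré inequality on $Q$, and finally $\varepsilon^d\le\varepsilon^2\rho_\varepsilon^{d-2}$:
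$$
\begin{aligned}
\int_{Q\setminus X}|w|^2\rho_\varepsilon^d
&\le C\varepsilon^d\int_Q\big(|w|^2+|\nabla w|^2\big)\\
&\le C\varepsilon^d\Big(\int_X|w|^2+\int_Q|\nabla w|^2\Big)
\le C\varepsilon^2\int_Q\big(|w|^2\rho_\varepsilon^d+|\nabla w|^2\rho_\varepsilon^{d-2}\big).
\end{aligned}
$$
Suppose first that $u$ is smooth and compactly supported. In the periodic reading take $w=|u|$. In the global reading take $w=(\sum_\gamma|u\circ\gamma|^2)^{1/2}$, which satisfies $|\nabla w|^2\le\sum_\gamma|\nabla u|^2\circ\gamma$. In both cases we get $\|u\|_{L^2(Z)}\le C\varepsilon\|u\|_1$. By density this holds for all $u\in V$.

*The second term.* The squared $H^1$-norm of $w$ on $W\setminus X$ in the metric $\rho_\varepsilon^2g$ is at most
$$
n_\varepsilon(w)^2:=\int_{W\setminus X}\big(|w|^2+|\nabla w|^2\big)\rho_\varepsilon^{d-2}.
$$
The seminorms $n_\varepsilon$ are bounded by the norm of $H^1(W,g)$. Since $d\ge3$, they tend to $0$ pointwise by dominated convergence, and hence uniformly on compact sets.

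The Neumann resolvent $L^2(X)\to H^1(X)$ is compact, being the adjoint of the compact embedding. Therefore
$$
\eta_\varepsilon:=\sup_{\|\varphi\|_{L^2(X)}\le1}n_\varepsilon\big(E(\Delta_X^{\mathrm{Neumann}}+1)^{-1}\varphi\big)\longrightarrow0 .
$$
This gives $\|Ev\|_{H^1(Z)}\le\eta_\varepsilon$, directly in the periodic reading and by summing squares over the translates in the global one.

By (5), $\|R-R'\|\le C\varepsilon+2\eta_\varepsilon$. This bound does not depend on $\theta$ and tends to $0$. ∎
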